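\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Aloc}{\mathcal A_{\mathrm{loc}}}
\newcommand{\mL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{|\mathrm{vac}\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\gap}{gap}

\title{A sharp existence criterion for dynamics\\ generated by spatially growing derivations}
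\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine how fast the terms of a derivation $\mL_\Phi=\sum_x[\Phi_x,\cdot]$ may grow, and how slowly their tails may decay, if it is to generate a dynamics on the quasi-local algebra over $\Z^D$. Let $h$ be non-decreasing and $G$ a regularly varying decay function. All time-dependent generators with $\norm{\Phi_x}_{G,x}\le h(|x|)$ have a unique global dynamics if and only if
\[
\int_1^\infty h(r)\,G(r)\,r^{D-1}\,\dd r<\infty
\quad\text{and}\quad
\int_1^\infty\frac{\dd r}{h(r)\,V(r)}=\infty,
\]
where $V(R)=\bigl(1+\int_0^R r\,G(r)^{2/(D+1)}\,\dd r\bigr)^{(D+1)/2}$. Teufel, Wesle and Wessel obtained existence for linear $h$, assuming faster decay and a Lieb-Robinson bound with a linear light cone. We assume no such bound. Instead we prove that $V(R)$ is, up to constants, the maximal speed of propagation over the distance $R$ for bounded many-body generators.
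\end{abstract}

\section{Introduction}

Let $\A$ be the quasi-local algebra of lattice fermions on a discrete metric space $(\Gamma,d)$ with $D$-dimensional volume growth. We ask when a formal sum $\sum_x\Phi_x$ generates a dynamics on $\A$ if its terms, which may depend on time, are only known to satisfy
\begin{equation}\label{eq:intro}
\norm{\Phi_x}_{G,x}\le h\bigl(d(x,x_0)\bigr)\quad\text{for all }x\in\Gamma .
\end{equation}
The function $G$ describes the decay of $\Phi_x$ away from $x$, and $h$ the growth of the terms away from a fixed site $x_0$.

Teufel, Wesle and Wessel~\cite{TWW} proved existence and uniqueness for linear $h$ and $G(r)\lesssim r^{-\nu}$ with $\nu>D+2$. They assume in addition that all bounded generators with decay $G$ obey a Lieb-Robinson bound with a linear light cone, whose tail decays with an exponent larger than $2D+2$. They verify this for exponential $G$ and leave it open for polynomial $G$. De Nittis and G\'omez~\cite{DG} allow polynomial growth of rapidly localized terms, but assume a propagation estimate for the truncated dynamics.

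We give a necessary and sufficient condition on the pair $(G,h)$ alone, see Theorem~\ref{thm:criterion}. For $G(r)=(1+r)^{-\nu}$ and $h(r)=(1+r)^\sigma$ it reads
\[
\sigma\le1\quad\text{and}\quad\nu>D+\sigma ,
\]
and this condition is sufficient on every metric space considered in~\cite{TWW}. In particular, their theorem holds without the Lieb-Robinson assumption and for all $\nu>D+1$, and $D+1$ cannot be lowered.

The following picture explains the criterion. Solutions of $\dot R=w(R)$ with $w>0$ exist for all times exactly when $\int\dd r/w(r)=\infty$. This is Osgood's condition. At distance $R$ from $x_0$ the relevant speed is $w(R)=h(R)V(R)$, where $V(R)$ is the speed attainable with terms of unit strength and range at most $R$. To guess $V$, suppose that terms of range much smaller than $r$ give the speed $v$. A signal that travels a distance $mr$ can gain the length $r$ from a term of range $r$, provided the detour to that term costs less than $r$. By Pythagoras' theorem this leaves a transverse width $\sqrt m\,r$. The terms within reach have a time-integrated strength of order $(mr/v)\,r\,(\sqrt m\,r)^{D-1}G(r)$. If we choose $m$ such that this equals one, the speed increases by $v/m$. Thus $v^{2/(D+1)}$ increases by about $r^2G(r)^{2/(D+1)}$, and summing over the scales gives the function $V$ in the abstract. Most of the paper is devoted to proving this guess, both as an upper and as a lower bound.

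The resulting light cone is of interest for bounded generators too. Two-body interactions decaying like $|x-y|^{-\alpha}$ correspond to $\nu=\alpha-D$. For few-body spin systems, linear light cones for $\alpha>2D+1$ are due to Chen and Lucas~\cite{CL} in one dimension and to Kuwahara and Saito~\cite{KS} in general. For $2D<\alpha\le2D+1$ the light cone is known up to an arbitrarily small loss in the exponent~\cite{TGB,RSK}. For fermions, algebraic light cones were proved in~\cite{TW}, and linear ones are announced in~\cite{RWW}. Our bound allows arbitrary many-body terms and has no loss in the exponent. For $\nu=D+1$ it gives the time scale $R/(\log R)^{(D+1)/2}$, which we show is attained.

Several ideas in the proofs have precursors. The interaction picture for long-range terms goes back to~\cite{FGCG}, and its iteration over scales to~\cite{KS,TGB}. Our transport protocol uses the coherent addition of weak couplings between repetition-encoded qubits, as in~\cite{EGY,KS,TGD}. The exponent $2/(D+1)$ has a probabilistic counterpart. Following~\cite{GGN}, Baslingker, Spivak and Vir\'ag~\cite{BSV1,BSV2} found an analogous integral condition for linear growth of last passage times and greedy lattice animals. The upper bound in~\cite{BSV2} also adds one scale at a time and uses a linear exponential weight.

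Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:results} contains the results. They are proved in Section~\ref{sec:proofs}, with three technical lemmas deferred to Appendix~\ref{app}.

\section{Mathematical setup}\label{sec:setup}

We use the framework of~\cite{TWW}. The countable metric space $(\Gamma,d)$ is \emph{$D$-regular} for some $D\ge1$, meaning that its closed balls satisfy $|B_r(x)|\le C_{\mathrm{vol}}(1+r)^D$. We call it \emph{Euclidean} if it is a subset of $\R^D$ with the Euclidean distance. We fix $x_0\in\Gamma$ and abbreviate $|x|=d(x,x_0)$ and $B_r=B_r(x_0)$. On $\Z^D$ we take $x_0=0$.

Let $\A$ be the CAR algebra with a fixed finite number of modes per site, acting on Fock space. We write $a_x$ for the annihilation operator of the first mode at $x$. For $M\subseteq\Gamma$, the subalgebra generated by the modes in $M$ is $\A_M$ and its even part is $\A_M^+$. The union of the $\A_M$ with $M$ finite is $\Aloc$. An operator is \emph{homogeneous} if it is even or odd. For homogeneous $A$, $B$, the graded commutator $[A,B]_\pm$ is the anticommutator if both are odd, and the commutator otherwise. It vanishes if the supports are disjoint.

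We denote by $\E_M\colon\A\to\A_M$ the conditional expectation with respect to the tracial state~\cite{AM}. It is a contraction that fixes the Majorana monomials supported in $M$ and annihilates all others. In particular, it preserves parity and $\E_M\E_{M'}=\E_{M\cap M'}$.

\begin{definition}
A \emph{decay function} is a non-increasing function $G\colon[0,\infty)\to(0,\infty)$ with $\inf_rG(2r)/G(r)>0$. It is \emph{regularly varying with exponent $\nu$} if $G(\lambda r)/G(r)\to\lambda^{-\nu}$ as $r\to\infty$ for every $\lambda>0$. We set
\[
\norm{A}_{G,x}=\norm A+\sup_{r\ge0}\frac{\norm{(1-\E_{B_r(x)})A}}{G(r)},
\]
and write $\norm\cdot_{\nu,x}$ if $G(r)=(1+r)^{-\nu}$.
\end{definition}

Terms that decay faster than every power satisfy our assumptions with polynomial $G$.

\begin{definition}
A \emph{zero-chain} on an interval $I$ is a family of self-adjoint operators $\Phi_x(t)\in\A^+$, norm-continuous in $t\in I$, such that $\mL_{\Phi(t)}A=\sum_x[\Phi_x(t),A]$ converges unconditionally for $A\in\Aloc$. A \emph{cocycle generated by $\Phi$} is a family of automorphisms $(\alpha_{s,t})_{s,t\in I}$ of $\A$ with
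\[
\alpha_{s,t}\,\alpha_{t,u}=\alpha_{s,u}
\quad\text{and}\quad
\partial_t\,\alpha_{s,t}A=\alpha_{s,t}\,\I\mL_{\Phi(t)}A\quad\text{for }A\in\Aloc .
\]
\end{definition}

\section{Results}\label{sec:results}

We fix a decay function $G$ and a non-decreasing function $h\colon[0,\infty)\to(0,\infty)$. Our only assumption on the generator is~\eqref{eq:intro}.

\begin{assumption}\label{ass}
For all $x\in\Gamma$ and $t\in I$ we have $\norm{\Phi_x(t)}_{G,x}\le h(|x|)$.
\end{assumption}

In the Euclidean case we put $\eps=0$, $p=(D+1)/2$ and
\[
V(R)=\Bigl(1+\int_0^Rr\,G(r)^{1/p}\,\dd r\Bigr)^{p}.
\]
For a general $D$-regular space we instead fix any $\eps>0$ and put
\[
V(R)=1+\sup_{r\le R}\,(1+r)^{D+1+\eps}\,G(r).
\]
In both cases we define $\eta(R)=\int_R^\infty h(r)\,G(r)\,r^{D-1+\eps}\,\dd r$ and consider the condition
\begin{equation}\label{eq:criterion}
\eta(1)<\infty\quad\text{and}\quad\int_1^\infty\frac{\dd r}{h(r)\,V(r)}=\infty .
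\end{equation}

\begin{theorem}\label{thm:criterion}
Let $\Gamma=\Z^D$ and let $G$ be regularly varying. The following are equivalent.
\begin{enumerate}
\item[(a)] Every zero-chain satisfying Assumption~\ref{ass} generates at least one cocycle.
\item[(b)] Every zero-chain satisfying Assumption~\ref{ass} generates exactly one cocycle.
\item[(c)] Condition~\eqref{eq:criterion} holds.
\end{enumerate}
\end{theorem}

For $G(r)=(1+r)^{-\nu}$ and large $R$, the speed $V(R)$ is of order $1$ if $\nu>D+1$, of order $(\log R)^{(D+1)/2}$ if $\nu=D+1$, and of order $R^{D+1-\nu}$ if $\nu<D+1$. This yields the condition for power laws stated in the introduction. For $\nu>D+1$, growth like $r\log r$ is admissible and growth like $r(\log r)^{1+\delta}$, $\delta>0$, is not. For linear $h$ and $G(r)=(1+r)^{-D-1}\log(\e+r)^{-a}$, condition~\eqref{eq:criterion} becomes
\[
a>1\quad\text{and}\quad a\ge\tfrac{D-1}{2}.
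\]
So for $D\ge4$ the dynamics can fail to exist although the growth is linear and the sum defining $\mL_\Phi$ converges absolutely.

Sufficiency holds on all $D$-regular spaces and comes with a light cone. Let $\alpha^n$ be the cocycle generated by the truncation $\Phi^n$, where $\Phi_x^n=\E_{B_n(x)}\Phi_x$ for $|x|\le n$ and $\Phi^n_x=0$ otherwise.

\begin{theorem}\label{thm:existence}
Let $\Gamma$ be $D$-regular, let~\eqref{eq:criterion} hold and let $\Phi$ satisfy Assumption~\ref{ass}. Then $\Phi$ generates a unique cocycle $\alpha$, and $\alpha^n_{s,t}A\to\alpha_{s,t}A$ for every $A\in\A$, uniformly for bounded $|t-s|$. There is a constant $C$, depending only on $D$, $C_{\mathrm{vol}}$, $G$ and $\eps$, such that for $1\le\rho\le R$ and $A\in\A_{B_\rho}$
\begin{equation}\label{eq:cone}
\norm{(1-\E_{B_R})\,\alpha_{s,t}A}\le C\,|t-s|\,\eta(\rho)\,\norm A
\quad\text{whenever}\quad
C\,|t-s|\le\int_{C\rho}^R\frac{\dd r}{h(r)V(r)} .
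\end{equation}
\end{theorem}

Specializing to linear growth, we obtain the following form of the main theorem of~\cite{TWW}.

\begin{corollary}\label{cor:linear}
Let $\Gamma$ be $D$-regular, $\nu>D+1$ and $\norm{\Phi_x(t)}_{\nu,x}\le C_\Phi(1+|x|)$. Then $\Phi$ generates a unique cocycle. For $0<\mu<\nu-D-1$ there are $C,\gamma>0$, independent of $\Phi$, with
\[
\norm{\alpha_{s,t}A}_{\mu,x_0}\le C\,\e^{\gamma C_\Phi|t-s|}\,\norm A_{\mu,x_0}.
\]
If $\Gamma$ is Euclidean, this also holds for $\mu=\nu-D-1$. On $\Z^D$ it fails in general for larger $\mu$.
\end{corollary}

For bounded generators, $h\equiv1$, on a Euclidean space with $G(r)=(1+r)^{-\nu}$ and $\nu>D$, estimate~\eqref{eq:cone} gives, with a new constant,
\[
\norm{(1-\E_{B_R})\,\alpha_{s,t}A}\le C\,|t-s|\,R^{D-\nu}\,\norm A
\quad\text{for }A\in\A_{B_{R/C}},\ \ C|t-s|\le\frac R{V(R)},\ \ R\ge C .
\]
Our last result shows that the time scale $R/V(R)$ is optimal. For $\xi\in2\Z^D$, let $b_\xi^*=a_\xi^*a_{\xi+e_1}^*$. We say that a zero-chain on $[0,T]$ \emph{transfers $\xi$ to $\xi'$} if it has finitely many non-zero terms, all in one local algebra, and the propagator $U$ of their sum satisfies $U(T)\vac=\vac$ and $U(T)\,b_\xi^*\vac=b_{\xi'}^*\vac$.

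\begin{theorem}\label{thm:transfer}
Let $\Gamma=\Z^D$ and let $G$ be regularly varying. There is $C$ such that for all $\xi,\xi'\in2\Z^D$ at distance $R\ge C$, some zero-chain with $\norm{\Phi_x(t)}_{G,x}\le1$ transfers $\xi$ to $\xi'$ in a time $T\le CR/V(R)$. Its terms vanish at $t=0$ and $t=T$, and $\Phi_x=0$ unless $x$ is within distance $R/2$ of the segment $[\xi,\xi']$.
\end{theorem}

Hence bounded zero-chains with a regularly varying decay $G$ have a linear light cone if and only if $\int^\infty r\,G(r)^{2/(D+1)}\dd r<\infty$.

\begin{remark}\label{rem:static}
The counterexamples for Theorem~\ref{thm:criterion} depend on time. If $G$ has exponent $\nu\ne D+1$ and~\eqref{eq:criterion} fails, there is also a time-independent quadratic zero-chain satisfying Assumption~\ref{ass} that generates more than one group of automorphisms. This is proved in Section~\ref{sec:necessity}. We do not decide the time-independent case at $\nu=D+1$. Nor do we claim Theorem~\ref{thm:transfer} for the smaller class of two-body interactions with a pointwise bound on the couplings.
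\end{remark}

\section{Proofs}\label{sec:proofs}

Constants $C,c>0$ may change from line to line. They never depend on $h$, $\Phi$ or the scale index.

\subsection{A Lieb-Robinson bound with the optimal velocity}

Let $\Lambda=12$ in the Euclidean case and $\Lambda=\max\{12,96D/\eps\}$ in general, and put $r_j=\Lambda^j$. A \emph{Hamiltonian of level $j$} is a finite sum $H(t)=\sum_{0\le i\le j}\sum_xH_{x,i}(t)$ of piecewise continuous self-adjoint terms with
\[
H_{x,i}(t)\in\A^+_{B_{r_i}(x)},\qquad\norm{H_{x,i}(t)}\le G(r_i).
\]
The only Hamiltonian of level $-1$ is zero. The cocycle $\tau$ of $H$ satisfies $\partial_s\tau_{s,t}A=-\I[H(s),\tau_{s,t}A]$.

Let $\mathcal F$ consist of the linear functionals of norm one in the Euclidean case, and of all $1$-Lipschitz functions in the general case. For finite non-empty sets we write
\[
f(X)=\max_Xf,\qquad\gap(X,Y)=\sup_{f\in\mathcal F}\bigl(\min_Yf-f(X)\bigr).
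\]
When positive, the gap is the distance between the convex hulls in the first case and $d(X,Y)$ in the second. In both cases $\gap(B_r(x),B_\rho)\ge|x|-r-\rho$.

\begin{proposition}\label{prop:LR}
For every Hamiltonian of level $j$, every $X=B_{r_j}(x)$, every finite $Y$ and all homogeneous $A\in\A_X$, $B\in\A_Y$,
\[
\norm{[\tau_{s,t}A,B]_\pm}\le C\,r_j^\eps\,\norm A\norm B\,
\exp\Bigl(-\frac{\gap(X,Y)-C\,V(r_j)\,|t-s|}{r_j}\Bigr).
\]
\end{proposition}

We prove this by induction over $j$. To avoid logarithmic losses, the induction is carried out for sets $X$ that are much wider than $r_j$. Given $r=r_j$ and a parameter $m\ge1$, put
\begin{align*}
W&=2\sqrt{Dm}\,r,&N&=C_*,&N'&=C_*\,r^Dm^{(D-1)/2}&&\text{(Euclidean case)},\\
W&=2r,&N&=C_*(mr)^D,&N'&=C_*(mr)^D&&\text{(general case)},
\end{align*}
with $C_*\ge1$ from Lemma~\ref{lem:count}. A \emph{cell} is a non-empty subset of $\Gamma$ of diameter at most $W$. We say that a Hamiltonian satisfies $\mathrm{LR}(P,v,\lambda)$ if
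\[
\norm{[\tau_{s,t}A,B]_\pm}\le P\,\norm A\norm B\,\e^{-(\gap(X,Y)-v|t-s|)/\lambda}
\]
for all cells $X$, all finite $Y$ and all homogeneous $A\in\A_X$, $B\in\A_Y$.

\begin{lemma}\label{lem:step}
There is $C_0\ge1$, depending only on $D$, with the following property. Suppose that all Hamiltonians of level $j-1$ satisfy $\mathrm{LR}(P,v,r/\Lambda)$, where $P\ge2$, and that
\begin{equation}\label{eq:small}
v\ge4\,\Pi\,m\,r\,N'\,G(r),\qquad\text{where }\Pi=C_0\,(N^2P)^{8/\Lambda}.
\end{equation}
Then all Hamiltonians of level $j$ satisfy $\mathrm{LR}(4P^{1/\Lambda},v',r)$ with $v'=v\,\bigl(1+\log(4N\Pi)/m\bigr)$.
\end{lemma}

\begin{proof}
Write $H=H^<+\sum_zH_z$, where $H_z=H_{z,j}$ and $H^<$ has level $j-1$ and cocycle $\tau^<$. Shifting and reversing time, we may take $s=0\le t$. Fix a homogeneous $B\in\A_Y$ of norm one and $f\in\mathcal F$, and add a constant to $f$ so that $\min_Yf=0$. Put $B(t)=\tau_{t,0}B$. With $F_O(X)$ as in Lemma~\ref{lem:local}, define
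\[
M=\sup\bigl\{F_{B(t)}(X)\,\e^{-(f(X)+v't)/r}:\ X\text{ a cell},\ t\ge0\bigr\}.
\]
This is finite, because all $B(t)$ are supported in one finite set. It suffices to show $M\le4P^{1/\Lambda}$.

Fix a cell $X$, a time $t$ and a homogeneous $A\in\A_X$ of norm one. Let $T=mr/v$ and $u_1=\min\{t,T\}$. For $0\le u\le u_1$ put
\[
A_u=\tau^<_{t-u,t}A,\qquad B^u=B(t-u),\qquad K_u=[A_u,B^u]_\pm,\qquad\mathcal M=M\,\e^{(f(X)+v't)/r}.
\]
We have to estimate $K_0=[A,B(t)]_\pm$.

\paragraph{Localization}
Let $Q$ be a ball $B_r(z)$ or one of the tiles of Lemma~\ref{lem:count}. At fixed $u$ set
\[
\delta(Q)=\frac{\gap(X,Q)-vu}r,\qquad\phi(Q)=\frac{f(Q)-f(X)-vu}r .
\]
Since $f$ varies by at most $2r$ on $Q$, we have $\phi\le\delta+2$. The hypothesis and the definition of $M$ give
\begin{equation}\label{eq:ab}
F_{A_u}(Q)\le P\,\e^{-\Lambda\delta(Q)},\qquad
F_{B^u}(Q)\le\mathcal M\,\e^{-(v'-v)u/r}\,\e^{\phi(Q)} .
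\end{equation}
By Lemma~\ref{lem:count}, for each integer $i\ge1$ at most $Ni^D$ tiles and at most $N'i^D$ balls have $\delta\le i$ and $\phi\ge-i$.

For an integer $\ell\ge1$, call $Q$ \emph{$\ell$-near} if $\delta(Q)\le\ell+\max\{0,-\phi(Q)\}$. Let $\Sigma_\ell$ be the union of the $\ell$-near tiles. These sets increase to $\Gamma$. An $\ell$-near set has $\phi\le\ell+2$, and $\delta\le\ell+i$ if $\phi\ge-i$. Grouping by the integer part of $\phi$, we obtain
\begin{equation}\label{eq:near}
\sum_{\ell\text{-near tiles}}\e^{\phi}\le CN\e^{2\ell},\qquad
\sum_{\ell\text{-near balls}}\e^{\phi}\le CN'\e^{2\ell}.
\end{equation}
A set that is not $\ell$-near has $\delta>\ell$ and $\phi>-\delta$. Hence Lemma~\ref{lem:local} and~\eqref{eq:ab} yield
\[
\norm{(1-\E_{\Sigma_\ell})A_u}\le2P\sum_{i>\ell}Ni^D\e^{-\Lambda(i-1)}\le C_1NP\,\e^{-\Lambda\ell/2},
\]
with $C_1\ge1$. Let $\ell_0$ be the least positive integer with $C_1N^2P\,\e^{-\Lambda\ell_0/4}\le1$. Then $\e^{2\ell_0}\le C(N^2P)^{8/\Lambda}$. As $\Lambda\ge12$, we have for all $\ell\ge\ell_0$
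\begin{equation}\label{eq:two}
\norm{(1-\E_{\Sigma_\ell})A_u}\le N^{-1}\e^{-3\ell},\qquad
F_{B^u}(\Sigma_\ell)\le CN\e^{2\ell}\,\mathcal M\,\e^{-(v'-v)u/r},
\end{equation}
where the second bound follows from~\eqref{eq:ab} and~\eqref{eq:near}. The telescoping bound~\eqref{eq:telescope} now gives
\begin{equation}\label{eq:main}
\norm{K_u}\le CN\e^{2\ell_0}\,\mathcal M\,\e^{-(v'-v)u/r}.
\end{equation}

\paragraph{The terms of level $j$}
Call $z$ near if $B_r(z)$ is $\ell_0$-near, and far otherwise. Differentiating, and using the Jacobi identity for the far terms, we find
\[
\partial_uK_u=\I\Bigl[H^<+\sum_{z\text{ far}}H_z,\,K_u\Bigr]
+\I\sum_{z\text{ near}}\bigl[A_u,[H_z,B^u]\bigr]_\pm
-\I\sum_{z\text{ far}}\bigl[[H_z,A_u],B^u\bigr]_\pm ,
\]
with all Hamiltonians evaluated at $t-u$. The first term generates a norm-preserving flow. So $\norm{K_0}$ is at most $\norm{K_{u_1}}$ plus the integral of the norms of the two sums. By~\eqref{eq:ab} and~\eqref{eq:near}, the near sum is bounded by $CG(r)N'\e^{2\ell_0}\mathcal M$.

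Let $z$ be far, $Z=B_r(z)$, $i=\lfloor\delta(Z)\rfloor\ge\ell_0$ and $O=[H_z,A_u]$. By~\eqref{eq:ab} and the choice of $\ell_0$, we have $\norm O\le G(r)N^{-1}\e^{-3i}$. Since $[H_z,\E_{\Sigma_\ell}A_u]$ is supported in $\Sigma_\ell\cup Z$, we get from~\eqref{eq:two}, for $\ell\ge i$,
\[
\norm{(1-\E_{\Sigma_\ell\cup Z})O}\le4G(r)N^{-1}\e^{-3\ell},\qquad
F_{B^u}(\Sigma_\ell\cup Z)\le CN\e^{2\ell}\mathcal M .
\]
Telescoping from $\ell=i$ gives $\norm{[O,B^u]_\pm}\le CG(r)\e^{-i}\mathcal M$. At most $N'(i+1)^D$ far sites have a given $i$, so the far sum is bounded by $CG(r)N'\mathcal M$. For $C_0$ large enough,~\eqref{eq:small} therefore implies
\[
\norm{K_0}\le\norm{K_{u_1}}+\Pi\,T\,N'\,G(r)\,\mathcal M\le\norm{K_{u_1}}+\mathcal M/4 .
\]

\paragraph{Conclusion}
If $t>T$, then $u_1=T$ and $(v'-v)T/r=\log(4N\Pi)$. So~\eqref{eq:main} gives $\norm{K_{u_1}}\le\mathcal M/4$, again for large $C_0$. If $t\le T$, then $K_{u_1}=[\tau^<_{0,t}A,B]_\pm$, and the hypothesis gives
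\[
\norm{K_{u_1}}\le\min\bigl\{2,\,P\e^{\Lambda(f(X)+vt)/r}\bigr\}\le2P^{1/\Lambda}\e^{(f(X)+v't)/r}.
\]
Taking the supremum over $A$, $X$ and $t$, we arrive at $M\le2P^{1/\Lambda}+M/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LR}]
We choose parameters $m_j$ and prove $\mathrm{LR}(P_j,v_j,r_j)$ at level $j$, for the corresponding cells. For $j=0$ the hypothesis of Lemma~\ref{lem:step} holds with $P=2$ and any $v>0$. For $j\ge1$, suppose that each cell of level $j$ is a union of at most $N''$ cells of level $j-1$. By Lemma~\ref{lem:local}, applied to $\tau_{t,s}B$, the hypothesis then holds with $P=2N''P_{j-1}$ and any $v\ge v_{j-1}$. The lemma returns $P_j=4P^{1/\Lambda}$.

In the Euclidean case let
\begin{equation}\label{eq:gS}
g_j=r_j^2\,G(r_j)^{1/p},\qquad S_{-1}=1,\qquad S_j=1+\sum_{i=0}^jg_i .
\end{equation}
Since $G$ is a decay function, $g_j/g_{j-1}$ is bounded above and below, and $S_j^p$ is comparable to $V(r_j)$. Put $m_j=KS_{j-1}/g_j$, with $K$ so large that all $m_j\ge1$. The ratios $m_j/m_{j-1}$ are bounded and do not depend on $K$. Thus $N''$, $P_j$ and $\Pi$ are bounded uniformly in $j$ and $K$, and we may also assume $K\ge\log(4N\Pi)$. We take $v_j=C_2S_j^p$ and apply the lemma with $v=v_{j-1}$. The right side of~\eqref{eq:small} is at most $C(m_jg_j)^p=CK^pS_{j-1}^p$, so~\eqref{eq:small} holds for large $C_2$. Finally, $v'\le v_{j-1}(1+g_j/S_{j-1})\le v_j$, because $p\ge1$.

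In the general case let $m_j=r_j^\theta$ with $\theta=\min\{1,\eps/(2D+2)\}$. Covering by single sites gives $N''\le Cr_j^D$, and inductively $P_j\le Cr_j^{2D/\Lambda}\le Cr_j^\eps$. Hence $N^2P\le Cr_j^{6D}$ and $\Pi\le Cr_j^{\eps/2}$, and the right side of~\eqref{eq:small} is at most $C_2V(r_j)$. We apply the lemma with $v=\max\{v_{j-1},C_2V(r_j)\}$, where $v_{-1}=0$, and set $v_j=v'\le v\,(1+C(j+1)r_j^{-\theta})$. The product of these factors converges, so $v_j\le CV(r_j)$.
\end{proof}

\subsection{Existence and uniqueness: Proof of Theorem~\ref{thm:existence} and Corollary~\ref{cor:linear}}

Decompose $\Phi_x=\sum_{j\ge0}\Phi_{x,j}$, where $\Phi_{x,0}=\E_{B_1(x)}\Phi_x$ and $\Phi_{x,j}=(\E_{B_{r_j}(x)}-\E_{B_{r_{j-1}}(x)})\Phi_x$ for $j\ge1$. Then $\norm{\Phi_{x,j}(t)}\le Ch(|x|)G(r_j)$. Comparison with integrals over $[2r_j,4r_j]$ shows
\begin{equation}\label{eq:eta}
\sum_{j>k}h(2r_j)\,r_j^{D+\eps}\,G(r_j)\le C\eta(r_k).
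\end{equation}
In particular, $\sum_{x,j}\sup_t\norm{[\Phi_{x,j}(t),A]}<\infty$ for local $A$. It follows that $\mL_{\Phi(t)}A$ is continuous in $t$ and is the uniform limit of $\mL_{\Phi^n(t)}A$. By time reversal it suffices to treat $s\le t$.

\paragraph{Crossing one shell}
Fix $k\ge0$ and put $R=r_k$, $J=Ch(r_{k+1})$ and $w=CJV(R)$. The constants are chosen such that $\norm{\Phi_{x,j}}\le JG(r_j)$ for $|x|\le r_{k+1}$, and such that $w$ is $J$ times the velocity in Proposition~\ref{prop:LR} at level $k$. Let $t_k=R/w$.

We claim that for $A\in\A_{B_R}$ and $0\le t-s\le t_k$ there is $\tilde A\in\A_{B_{r_{k+1}}}$ with $\norm{\tilde A}=\norm A$ and
\begin{equation}\label{eq:shell}
\norm{\beta_{s,t}A-\tilde A}\le C\,(t-s)\,\eta(R)\,\norm A
\end{equation}
for every cocycle $\beta$ generated by $\Phi$ or by some $\Phi^n$ with $n\ge r_{k+1}$.

We cut off each level at its own moving boundary, with shorter ranges reaching further out. For $0\le j\le k$ and $u\in[s,t]$ let
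\[
\mu_j=\sqrt{Rr_j},\qquad
\rho_j(u)=R+2\mu_j+3\sum_{j<i\le k}\mu_i+w(t-u)\le7R,
\]
and let $\tilde\alpha$ be the cocycle of
\[
\tilde H(u)=\sum_{j\le k}\ \sum_{|x|\le\rho_j(u)}\Phi_{x,j}(u).
\]
Then $\tilde\alpha_{u,t}A$ is supported in $B_{8R}$. We take $\tilde A=\tilde\alpha_{s,t}A$. Differentiating $\beta_{s,u}\tilde\alpha_{u,t}A$ with respect to $u$ gives
\[
\norm{\beta_{s,t}A-\tilde A}\le\int_s^t\dd u\sum_{(x,j)\text{ omitted from }\tilde H(u)}\norm{[\Phi_{x,j}(u),\tilde\alpha_{u,t}A]} .
\]
For $\Phi^n$, each omitted term is replaced by zero or by its image under $\E_{B_n(x)}$. These obey the same bounds, so what follows applies to them as well.

Terms with $j>k$ contribute only if $|x|\le2r_j$. By~\eqref{eq:eta} their total contribution to the integrand is at most $C\eta(R)\norm A$.

Now let $O=\Phi_{x,j}(u)$ with $j\le k$ and $\rho_j(u)<|x|\le9R$, and let $\tau$ be the cocycle of the levels $\le j$ of $\tilde H$. Duhamel's formula gives
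\[
\norm{[O,\tilde\alpha_{u,t}A]}\le\norm{[\tau_{t,u}O,A]}
+2\norm A\int_u^t\dd u'\sum_{j<i\le k}\ \sum_{|y|\le\rho_i(u')}\norm{[\tau_{u',u}O,\Phi_{y,i}(u')]} .
\]
Since $r_i\le\mu_i$, the definition of the radii ensures
\[
\gap(B_{r_j}(x),B_R)\ge\mu_j+w(t-u),\qquad
\gap(B_{r_j}(x),B_{r_i}(y))\ge\mu_j+w(u'-u).
\]
After rescaling time by $J$, Proposition~\ref{prop:LR} bounds each commutator on the right by $CR^\eps\e^{-\mu_j/r_j}$ times the two norms. (We split $A$ into its even and odd parts.) Using $r_i^{D+1}G(r_i)\le CV(R)$, the integrated norm of the higher levels is at most
\[
C\,t_k\,R^DJ\sum_{j<i\le k}G(r_i)\le C(R/r_j)^{D+1}.
\]
We sum over $x$ and $j$ and use $G(r_j)\le C(R/r_j)^CG(R)$. The contribution of the levels $j\le k$ is then at most
\[
C\norm A\,JR^{D+\eps}\sum_{j\le k}G(r_j)\,(R/r_j)^{D+1}\e^{-\sqrt{R/r_j}}
\le C\norm A\,JR^{D+\eps}G(R)\le C\eta(R)\norm A .
\]
This proves~\eqref{eq:shell}.

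\paragraph{Iteration}
By monotonicity of $h$ and $V$,
\begin{equation}\label{eq:times}
t_k+\dots+t_{l-1}\ge c\int_{r_{k+1}}^{r_{l+1}}\frac{\dd r}{h(r)V(r)},
\end{equation}
which diverges as $l\to\infty$. Let $A\in\A_{B_{r_k}}$ and $t-s\le t_k+\dots+t_{l-1}$. Choose $t=u_k\ge\dots\ge u_l=s$ with $u_i-u_{i+1}\le t_i$, and apply~\eqref{eq:shell} to $\beta_{u_{i+1},u_i}$ for $i=k,\dots,l-1$. Since $\eta$ is non-increasing, we obtain $\hat A\in\A_{B_{r_l}}$ with
\begin{equation}\label{eq:iterated}
\norm{\beta_{s,t}A-\hat A}\le C\,(t-s)\,\eta(r_k)\,\norm A
\end{equation}
for every cocycle $\beta$ generated by $\Phi$ or by some $\Phi^n$ with $n\ge r_l$.

\paragraph{Convergence, uniqueness and light cone}
For a local $A$ we may take $k$ arbitrarily large, and $\eta(r_k)\to0$. So~\eqref{eq:iterated} shows that $\alpha^n_{s,t}A$ is Cauchy, uniformly for bounded $|t-s|$, and that every cocycle generated by $\Phi$ agrees with the limit. By density this extends to all $A\in\A$. The limits $\alpha_{s,t}$ are $*$-homomorphisms and satisfy the cocycle identity with $\alpha_{t,t}=\mathrm{id}$, so they are automorphisms. They are strongly continuous. Passing to the limit in
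\[
\alpha^n_{s,t}A=A+\int_s^t\alpha^n_{s,u}\,\I\mL_{\Phi^n(u)}A\,\dd u
\]
shows that $\alpha$ is generated by $\Phi$. For~\eqref{eq:cone}, take $k$ minimal with $r_k\ge\rho$ and $l$ maximal with $r_l\le R$. Then $r_{k+1}\le\Lambda^2\rho$ and $r_{l+1}>R$, and the claim follows from~\eqref{eq:times} and~\eqref{eq:iterated}. This proves Theorem~\ref{thm:existence}.

\paragraph{Linear growth}
In Corollary~\ref{cor:linear}, choose $\eps$ with $\mu\le\nu-D-1-\eps$. Then $V$ is bounded and $\eta(\rho)\le CC_\Phi\rho^{-\mu}$, so~\eqref{eq:criterion} holds. The condition in~\eqref{eq:cone} is met by $\rho=c\,R\,\e^{-CC_\Phi|t-s|}$. If $\rho\ge1$, we apply~\eqref{eq:cone} to $\E_{B_\rho}A$ and find
\[
\norm{(1-\E_{B_R})\alpha_{s,t}A}\le2\norm{(1-\E_{B_\rho})A}+CC_\Phi|t-s|\rho^{-\mu}\norm A
\le C(1+C_\Phi|t-s|)\,\rho^{-\mu}\norm A_{\mu,x_0}.
\]
If $\rho<1$, then $1+R\le C\e^{CC_\Phi|t-s|}$ and the trivial bound suffices. This gives the stated estimate.

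For optimality on $\Z^D$, consider the hopping terms $\varphi_k(a_0^*a_{2^ke_1}+\mathrm{h.c.})$, $k\ge0$, with $\varphi_k=c\,2^{k(D+1-\nu)}$. Sharing the $k$-th term equally among the centres with $2^k\le|x|<2^{k+1}$ yields a zero-chain of linear growth. With $\omega^2=\sum_k\varphi_k^2$, its dynamics is
\[
\alpha_{0,t}\,a_0=\cos(\omega t)\,a_0-\I\,\omega^{-1}\sin(\omega t)\sum_k\varphi_k\,a_{2^ke_1}.
\]
For $\sin(\omega t)\ne0$ the tail outside $B_R$ is of exact order $R^{D+1-\nu}$. \qed

\subsection{Fast transport: Proof of Theorem~\ref{thm:transfer}}

The even operators $b_\xi$, $b_\xi^*$, $\xi\in2\Z^D$, act as lowering and raising operators of independent qubits on the subspace that they generate from the vacuum. An operator on finitely many qubits is thus realized by an even operator of the same norm on the corresponding pairs of sites. We work with these qubits and write $\hat n_\xi=b_\xi^*b_\xi$. For $z\in\R^D$ we fix a nearest qubit $[z]$.

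It is enough to construct piecewise constant Hamiltonians with $\norm{\Phi_x}_{G,x}\le C$. Indeed, multiplying by $2\sin^2(\pi(t-t')/(t''-t'))$ on each interval of constancy $[t',t'']$ makes the terms continuous and does not change the final propagator. Constants are absorbed by rescaling time.

Let $\nu$ be the exponent of $G$. If $\nu>D+1$, then $V$ is bounded, and we swap neighbouring qubits along the segment. If $\nu<D+1$, the $g_j$ in~\eqref{eq:gS} eventually grow geometrically, so $V(R)\le CR^{D+1}G(R)$. We then swap $\xi$ and $\xi'$ directly and share the Hamiltonian among the $cR^D$ centres within distance $R/4$ of their midpoint. This takes the time $C/(R^DG(R))$. From now on $\nu=D+1$.

\paragraph{Parameters}
In this section $\Lambda$ is a large constant depending only on $D$. Let $r_j=\Lambda^j$ and define $g_j$, $S_j$ by~\eqref{eq:gS}. For a small $\kappa>0$ set
\[
m_j=\frac{S_j}{10\,p\,g_j},\qquad L_j=m_jr_j,\qquad W_j=\tfrac12\sqrt{m_j}\,r_j,\qquad v_j=\kappa S_j^p .
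\]
Regular variation gives $g_j/g_{j-1}\to1$. Hence
\begin{equation}\label{eq:ratios}
m_j\to\infty,\qquad\frac{m_j}{m_{j-1}}\to1,\qquad\frac{v_j}{v_{j-1}}=1+\frac{1+o(1)}{10\,m_j}.
\end{equation}
We first fix $\Lambda$, then a large starting level $j_0$, and $\kappa$ last. Put $R_{j_0}=2W_{j_0}$ and $R_i=2r_i$ for $i>j_0$.

\paragraph{Lanes}
Let $z_0,z_1\in\R^D$ have distance $\ell\in[L_j,2L_j]$, let $T\ge\ell/v_j$ and let $Q\in\mathrm U(2)$. With $e=(z_1-z_0)/\ell$ and $z(t)=z_0+(z_1-z_0)t/T$, consider the moving slab
\[
\Omega(t)=\bigl\{x\in\R^D:\ |e\cdot(x-z(t))|\le r_j,\ \ |x-z(t)|\le W_j\bigr\}.
\]
A \emph{$j$-lane} from $z_0$ to $z_1$ with duration $T$ and final gate $Q$ is a piecewise constant qubit Hamiltonian $\sum_{x\in\Z^D}\sum_{j_0\le i\le j}H_{x,i}(t)$ with the following properties. Here $\psi_\sigma(t)$, $\sigma\in\{0,1\}$, is the solution that starts with the qubit $[z_0]$ in the state $|\sigma\rangle$ and all others in $|0\rangle$.
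\begin{enumerate}
\item[(L1)] $H_{x,i}(t)$ vanishes unless $x\in\Omega(t)$. It acts on qubits in $\Omega(t)$ within distance $R_i$ of $x$, and its norm is at most $G(R_i)$.
\item[(L2)] In $\psi_\sigma(t)$ all qubits outside $\Omega(t)$ are in $|0\rangle$. In $\psi_\sigma(T)$ the qubit $[z_1]$ is in $Q|\sigma\rangle$ and all others are in $|0\rangle$, with no additional phase.
\item[(L3)] For $t\in[T/4,3T/4]$ and $y\perp e$ with $|y|\le W_j/100$, there is a \emph{copy} within distance $r_j$ of $z(t)+y$. By this we mean a qubit $\xi\in\Omega(t)$ with $\hat n_\xi\psi_\sigma(t)=\sigma\psi_\sigma(t)$ for both $\sigma$.
\end{enumerate}
The solutions are piecewise analytic, so copies can be selected in a piecewise constant way. We show by induction that $j$-lanes exist for all $j\ge j_0$ and all data as above. Since a lane can be slowed down, it suffices to treat $T=\ell/v_j$.

\paragraph{The starting level}
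Let $j=j_0$. Divide $[0,T]$ into $n=\lceil\ell\rceil$ equal intervals, with endpoints $t_0,\dots,t_n$. Let $X_0=\{[z_0]\}$ and $X_n=\{[z_1]\}$. For $0<k<n$, let $X_k$ be the set of qubits in the slab around $z(t_k)$ with half the dimensions of $\Omega(t_k)$. During $[t_k,t_{k+1}]$ we pass from the state with value $\sigma$ on $X_k$ to the state with value $\sigma$ on $X_{k+1}$. This is done by successive CNOT gates controlled by one qubit of $X_k\cap X_{k+1}$, and all qubits in this intersection remain copies. At the end we apply $Q$. For large $j_0$ this gives (L2) and (L3). The number of gates is bounded in terms of $j_0$, so (L1) can be met if $\kappa$ is small enough.

\paragraph{Inductive step: geometry}
Let $j>j_0$. We drop the index $j$ and mark quantities of level $j-1$ with a prime. Write
\[
\ell-r/2=n\ell',\qquad n=\lfloor(\ell-r/2)/L'\rfloor .
\]
Then $n\ge\Lambda/2$ and $L'\le\ell'\le\frac43L'$. We divide $[0,T]$ into $n$ \emph{steps} of duration $\Delta=T/n$.

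The $j$-lane is made of \emph{logical qubits}, each carried by a succession of $(j-1)$-lanes. All of them advance in the direction $e$ with the same speed $\ell'/\Delta$. In a step, a logical qubit may also move by at most $W'$ in a direction orthogonal to $e$. The lanes needed for this exist. Their length lies in $[L',2L']$, and by~\eqref{eq:ratios} their speed is at most
\[
\frac{\ell'}{\Delta}\Bigl(1+\frac{W'^2}{2L'^2}\Bigr)
\le v\Bigl(1-\frac1{4m}\Bigr)\Bigl(1+\frac1{8m'}\Bigr)
=v'\Bigl(1-\frac{1+o(1)}{40\,m}\Bigr)\le v' .
\]
Their direction differs from $e$ by at most $W'/L'$, and $W'^2/L'=r'/4$. So the slab of such a lane lies within distance $W'$ of its centre, and within $2r'$ of it in the direction $e$.

Take a cubic lattice in $e^\perp$ with spacing $W'/(100\sqrt D)$, and call its points of norm at most $\varrho=W/100+W'$ \emph{homes}. For $D=1$ the only home is $0$. Each home gets two logical qubits, and one of those at $0$ is the \emph{input}. We colour these logical qubits with $0,\dots,N_c-1$, such that two of them with homes at distance at most $4W'$ have different colours and the input has colour $0$. The number $N_c$ can be chosen to depend only on $D$. A logical qubit $q$ gets the \emph{offset} $u_q$ equal to $5r'$ times its colour. We take $\Lambda\ge20N_c$, so that $u_q\le r/4$. Finally, we add one more logical qubit, the \emph{output}, with home $0$ and offset $r/2$.

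At time $t$ the lane of $q$ is centred at
\[
z_0+(u_q+\ell't/\Delta)\,e+y_q(t),
\]
where $y_q(t)\in e^\perp$ stays within distance $W'$ of the home of $q$, and equals it at $t=0$ and $t=T$. Thus the input starts at $z_0$ and the output ends at $z_1$. Two logical qubits either have offsets that differ by at least $5r'$, or have centres more than $2W'$ apart. Hence their slabs are disjoint at all times, and by Lemma~\ref{lem:parallel} the lanes can be run simultaneously. In the direction $e$, each centre is within $r/2$ of $z(t)$. As $r/2+\varrho+2W'\le W$, all the slabs lie in $\Omega(t)$.

\paragraph{Inductive step: gates}
Single-qubit gates on logical qubits are available as final gates of their lanes. Suppose that $q$ and $\tilde q$ have the same constant transverse position $y$ during a step. We implement a controlled-$Z$ gate between them in the middle half of that step.

Consider the sites $x$ with $|e\cdot(x-z(t))|\le r$ whose transverse position is within $W'/100$ of $y$. They lie in $\Omega(t)$, and at each time there are at least $c\,r\,W'^{D-1}$ of them. By (L3) at level $j-1$, there are a copy $\xi$ of $q$ and a copy $\tilde\xi$ of $\tilde q$ within distance $r+r/2+r'\le2r$ of $x$. We add a term $\lambda(t)\,\hat n_\xi\hat n_{\tilde\xi}$ to $H_{x,j}(t)$, with $\lambda(t)$ such that these couplings sum to $2\pi/\Delta$. If $q$ and $\tilde q$ enter the step with the values $\sigma$ and $\tilde\sigma$, the state of the lanes is an eigenvector of every added term. The only effect of these terms is therefore the phase $(-1)^{\sigma\tilde\sigma}$.

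The number of logical qubits is bounded in terms of $\Lambda$, and hence so is the number of simultaneous gates. The bound $\norm{H_{x,j}}\le G(2r)$ thus holds as soon as $\Delta\,r\,W'^{D-1}G(2r)$ exceeds a constant depending on $\Lambda$. Since $\Delta\ge L'/v'$,
\[
\Delta\,r\,W'^{D-1}G(2r)\ge c_\Lambda\,\frac{m^{p}\,r^{D+1}G(r)}{v}=\frac{c_\Lambda}{(10p)^p\,\kappa},
\]
so this is true for small $\kappa$, uniformly in $j$. For the lower levels, (L1) follows from the disjointness of the slabs.

\paragraph{Inductive step: the circuit}
A \emph{round} consists of three steps. It performs CNOT gates between disjoint sets of controls and targets, where each target has one control, with home within distance $W'$ of its own. In the first step each target moves to the home of its control. The second step performs the controlled-$Z$ gates, and in the third step the targets move back. The targets receive Hadamard gates at the end of the first and of the second step.

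Starting from the input, we copy the value $\sigma$ in $i$ rounds to all logical qubits with home of norm at most $iW'/2$. This is possible because every home $y$ with $|y|>W'$ has a home of norm at most $|y|-W'/2$ within distance $W'$, namely the lattice point nearest to $y-\frac34W'y/|y|$. So after
\[
n_0=\lceil2\varrho/W'\rceil\le\Lambda/25+3
\]
rounds all logical qubits, including the output, have the value $\sigma$. For large $\Lambda$ we have $3n_0+2\le\Lambda/8\le n/4$. In the last $n_0$ rounds we run the inverse of the same circuit, with the output in the role of the input, and we finish with $Q$ on the output. This leaves $Q|\sigma\rangle$ at $[z_1]$ and resets all other logical qubits, which proves (L2).

In between, all logical qubits stay at their homes and have the value $\sigma$. The output and one qubit of each home use lanes of duration $\Delta$. The other qubit of each home begins and ends this phase with a lane of duration $3\Delta/2$, whose length $3\ell'/2\le2L'$ is admissible, and otherwise uses lanes of duration $\Delta$. The middle halves of the two staggered families cover the interval $[(3n_0+2)\Delta,\,T-(3n_0+2)\Delta]$, which contains $[T/4,3T/4]$. Every $y\perp e$ with $|y|\le W/100$ lies within $W'/100$ of a home. So (L3) at level $j-1$ provides a copy within distance $r/2+r'\le r$ of $z(t)+y$. This proves (L3) and completes the induction.

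\paragraph{Conclusion}
Given $\xi$, $\xi'$ at a large distance $R$, let $j$ be maximal with $L_j\le R$. We cut $[\xi,\xi']$ into equal pieces of length in $[L_j,2L_j]$ and traverse them by $j$-lanes with $Q=1$. This takes the time $R/v_j$. All centres are within distance $W_j\le R/2$ of the segment. Since $G(R_i)$ decays geometrically, $\Phi_x=\sum_iH_{x,i}$ satisfies
\[
\norm{\Phi_x}\le C,\qquad
\norm{(1-\E_{B_\rho(x)})\Phi_x}\le2\sum_{i:\,R_i+1>\rho}G(R_i)\le CG(\rho).
\]
It remains to compare $v_j$ with $V(R)$. We have $R<L_{j+1}\le r_{j+i}$ for an integer $i\le\log_\Lambda m_j+3$. As $g_{l+1}\le2g_l$ for large $l$,
\[
S_{j+i}\le S_j+2^{i+1}g_j\le S_j+Cm_jg_j\le CS_j .
\]
Hence $V(R)\le CS_{j+i}^p\le Cv_j$. \qed

\subsection{Necessity: Proof of Theorem~\ref{thm:criterion}}\label{sec:necessity}

Theorem~\ref{thm:existence} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is trivial. Suppose that (c) fails. We construct zero-chains satisfying Assumption~\ref{ass} that transfer $\xi_k=2^ke_1$ to $\xi_{k+1}$ for all $k\ge k_0$. They will have summable durations, vanish at their initial and final times, and use each centre $x$ for only finitely many $k$.

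\paragraph{The transfers}
Suppose first that $\int^\infty\dd r/(hV)<\infty$. The zero-chain of Theorem~\ref{thm:transfer} for $\xi_k$, $\xi_{k+1}$ uses only centres with $|x|\ge2^{k-1}$, so we may speed it up by the factor $h(2^{k-1})$. Its duration is then at most
\[
\frac{C\,2^k}{h(2^{k-1})V(2^k)}\le C\int_{2^{k-2}}^{2^{k-1}}\frac{\dd r}{h(r)V(r)},
\]
which is summable.

Suppose instead that $\eta(1)=\infty$. Then $\sum_xh(|x|)G(2|x|)=\infty$, and there are disjoint finite sets $X_k\subseteq\{|x|\ge2^{k+2}\}$ with $\sum_{x\in X_k}h(|x|)G(2|x|)\ge2^k$. For $x\in X_k$, an operator on the qubits $\xi_k$, $\xi_{k+1}$ is supported in $B_{2|x|}(x)$. Sharing the swap Hamiltonian among the centres in $X_k$, with weights $c\,h(|x|)G(2|x|)$, we swap these qubits in a time $C2^{-k}$.

\paragraph{Non-existence}
In both cases we concatenate the transfers on intervals $[s_k,s_{k+1}]$, with $s_{k_0}=0$ and $s_k\uparrow T_*<\infty$, and put $\Phi(T_*)=0$. Each $\Phi_x$ is continuous on $[0,T_*]$, and at each time only finitely many terms are non-zero. So $\Phi$ is a zero-chain satisfying Assumption~\ref{ass}.

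Suppose that it generates a cocycle $\alpha$. For $t<T_*$, let $U(t)$ be the propagator of $\sum_x\Phi_x$, which is a local operator. Differentiating $\alpha_{0,t}(U(t)AU(t)^*)$ shows $\alpha_{0,t}A=U(t)^*AU(t)$. Let $\omega_0$ and $\omega_1$ be the distinct states given by $\vac$ and $b^*_{\xi_{k_0}}\vac$. For local $A$ and large $k$, the qubit $\xi_k$ lies outside the support of $A$, and therefore
\[
\omega_1(\alpha_{0,s_k}A)=\omega_0(A)=\omega_0(\alpha_{0,s_k}A).
\]
By continuity in time and density, $\omega_0$ and $\omega_1$ agree on the range of $\alpha_{0,T_*}$. So $\alpha_{0,T_*}$ is not surjective, a contradiction. Thus (a) fails. \qed

\paragraph{Proof of Remark~\ref{rem:static}}
If $\nu<D+1$, then $V(r)\le Cr^{D+1}G(r)$. Applying the Cauchy-Schwarz inequality to $\int^\infty\dd r/r=\infty$, we see that the first condition in~\eqref{eq:criterion} implies the second. If $\nu>D+1$, then $V$ is bounded. So for $\nu\ne D+1$, failure of~\eqref{eq:criterion} means that $\eta(1)=\infty$ or $\int^\infty\dd r/h<\infty$.

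Consider the hopping terms $c_kc_{k+1}(a_{y_k}^*a_{y_{k+1}}+\mathrm{h.c.})$, $k\ge1$. If $\eta(1)=\infty$, take $y_k=\xi_k$ and $c_k^2=c\,2^k$, and share the $k$-th term among the centres in $X_k$. Otherwise take $y_k=ke_1$ and $c_k^2=c\,h(k-1)$, and assign the $k$-th term to $y_k$. For small $c$, both choices give zero-chains satisfying Assumption~\ref{ass}, and $\sum_kc_k^{-2}<\infty$.

The zero-energy recursion of the associated Jacobi matrix is $c_{k+1}u_{k+1}=-c_{k-1}u_{k-1}$. All its solutions are square summable. By Weyl's alternative~\cite[Section~2.6]{Teschl}, the matrix, defined on finitely supported sequences, then has distinct self-adjoint extensions $\mathsf h$. Extend each by zero to the remaining modes. The groups $a^*(f)\mapsto a^*(\e^{\I t\mathsf h}f)$ are distinct, and all are generated by $\Phi$. \qed

\appendix
\section{Technical lemmas}\label{app}

The first lemma collects standard relations between commutators and localization.

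\begin{lemma}\label{lem:local}
For a homogeneous $O\in\Aloc$ and $X\subseteq\Gamma$, let $F_O(X)$ be the supremum of $\norm{[A,O]_\pm}$ over homogeneous $A\in\A_X$ with $\norm A\le1$. Then
\[
\norm{(1-\E_{\Gamma\setminus X})O}\le F_O(X)\le2\norm{(1-\E_{\Gamma\setminus X})O},\qquad
F_O\Bigl(\bigcup_iX_i\Bigr)\le2\sum_iF_O(X_i).
\]
If $O'\in\Aloc$ is homogeneous and the sets $\Sigma_\ell$ increase to $\Gamma$, then for every $i$
\begin{equation}\label{eq:telescope}
\norm{[O',O]_\pm}\le\norm{O'}\,F_O(\Sigma_i)+\sum_{\ell\ge i}\norm{(1-\E_{\Sigma_\ell})O'}\,F_O(\Sigma_{\ell+1}).
\end{equation}
\end{lemma}

\begin{proof}
Since $O$ is local, we may assume that $X$ is finite. Average $\pm UOU^*$ over all Majorana monomials $U$ in $X$, with the minus sign when both $U$ and $O$ are odd. This removes exactly those monomials of $O$ that meet $X$, so the average is $\E_{\Gamma\setminus X}O$. As $\norm{O\mp UOU^*}=\norm{[U,O]_\pm}$, the first inequality follows. The second holds because $[A,\E_{\Gamma\setminus X}O]_\pm=0$. The bound for unions follows from these two, since $\E_{\Gamma\setminus\bigcup X_i}$ is the product of the commuting contractions $\E_{\Gamma\setminus X_i}$. For~\eqref{eq:telescope}, write $O'=\E_{\Sigma_i}O'+\sum_{\ell\ge i}\E_{\Sigma_{\ell+1}}(1-\E_{\Sigma_\ell})O'$.
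\end{proof}

\begin{lemma}\label{lem:count}
There is $C_*$, depending only on $D$ and $C_{\mathrm{vol}}$, such that the following holds with the notation of Lemma~\ref{lem:step}. For each $f\in\mathcal F$ there is a partition of $\Gamma$ into cells, called \emph{tiles}, on each of which $f$ varies by at most $r$. For every cell $X$, every $\lambda\in[0,mr]$ and every integer $i\ge1$, the conditions
\[
\gap(X,Q)\le\lambda+ir,\qquad f(Q)\ge f(X)+\lambda-ir
\]
hold for at most $Ni^D$ tiles $Q$, and they hold with $Q=B_r(z)$ for at most $N'i^D$ sites $z$.
\end{lemma}

\begin{proof}
In the general case the tiles are single sites. The first condition confines $Q$ to a ball of radius $Cimr$, and $D$-regularity gives the claim.

In the Euclidean case let $f(x)=e\cdot x$. The tiles are the non-empty intersections of $\Gamma$ with a grid of boxes, with side $r$ in the direction $e$ and $\sqrt m\,r$ in the orthogonal directions. The first condition provides points $x$ and $y$ in the convex hulls of $X$ and $Q$ with $|y-x|\le\lambda+ir$. The second gives $e\cdot(y-x)\ge\lambda-(i+2)r$. So the component of $y-x$ orthogonal to $e$ has squared length at most
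\[
(\lambda+ir)^2-\max\{0,\lambda-(i+2)r\}^2\le2(2i+2)r\,(\lambda+ir)\le16\,i^2mr^2 .
\]
Moreover, $|f(Q)-f(X)-\lambda|\le(i+2)r$. Thus all such $Q$ lie in one cylinder with axis parallel to $e$, length $Cir$ and radius $Ci\sqrt m\,r$. This cylinder meets at most $Ci^D$ boxes. It is covered by $Ci^Dr^Dm^{(D-1)/2}$ unit balls, each containing a bounded number of sites.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $H_q(t)$ be finitely many piecewise constant Hamiltonians on finitely many qubits, with solutions $\psi_q(t)$ of the Schr\"odinger equation. Suppose that at each time there are pairwise disjoint sets $\Omega_q(t)$ such that $H_q(t)$ acts in $\Omega_q(t)$, and all qubits outside $\Omega_q(t)$ are in $|0\rangle$ in the state $\psi_q(t)$. Then the product state that equals $\psi_q(t)$ on each $\Omega_q(t)$, and the vacuum elsewhere, solves the Schr\"odinger equation for $\sum_qH_q(t)$.
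\end{lemma}

\begin{proof}
Write $\psi_q(t)=O_q(t)\vac$, where $O_q(t)$ is a multilinear polynomial in the commuting operators $b_\xi^*$. It involves only $\xi\in\Omega_q(t)$, so it commutes with $H_{q'}(t)$ for $q'\ne q$. The product state is $\prod_qO_q\vac$, and its derivative is
\[
\sum_q\Bigl(\prod_{q'\ne q}O_{q'}\Bigr)\dot O_q\vac
=-\I\sum_q\Bigl(\prod_{q'\ne q}O_{q'}\Bigr)H_qO_q\vac
=-\I\sum_qH_q\prod_{q'}O_{q'}\vac .\qedhere
\]
\end{proof}

\end{document}
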